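\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
\title{Support enumerators and the strong Mason conjecture\\ for polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We count the lattice points of an integral polymatroid in $\RR^n$ by support size and prove that the resulting sequence is ultra log-concave of order $n$. This settles a conjecture of Thawinrak. The result contains the strongest form of Mason's conjecture for matroids, and under dilation it tends to the Alexandrov--Fenchel inequalities for a polymatroid and a cube. We determine all cases of equality. More generally, the polynomial recording the zero coordinates of the lattice points is Lorentzian, even when the positive values of each coordinate carry arbitrary nonincreasing weights. The proof rests on a discrete form of Brunn's concavity theorem, in which summation over one coordinate raises a dimension parameter by exactly one. Ultra log-concavity cannot be strengthened to real-rootedness even for Chapoton's arbors: the zeros of the support enumerators of rooted trees are dense in the complex plane.
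\end{abstract}

\section{Introduction}

We write $\NN$ for the nonnegative integers and fix $n\ge2$. For $T\subseteq[n]=\{1,\ldots,n\}$ and $x\in\RR^n$, put $x(T)=\sum_{i\in T}x_i$, and let $\one_T$ be the indicator vector of $T$. An \emph{integral polymatroid} is given by a nondecreasing submodular function $\rho:2^{[n]}\to\NN$ with $\rho(\varnothing)=0$. Its set of lattice points is
\begin{equation}\label{eq:points}
 \cP_\rho=\{x\in\NN^n: x(T)\le\rho(T)\text{ for every }T\subseteq[n]\},
\end{equation}
and its \emph{support enumerator} is
\begin{equation}\label{eq:Hdef}
 H_\rho(z)=\sum_{x\in\cP_\rho}z^{|\supp(x)|}=\sum_{k=0}^nc_kz^k,
 \qquad \supp(x)=\{i:x_i\ne0\}.
\end{equation}
For the rank function of a matroid, $c_k$ is the number of independent sets of size $k$. For a preorder on $[n]$, take $\rho(T)$ to be the size of the order ideal generated by $T$. Then $H_\rho$ is the $h$-polynomial of the preorder, studied by Athanasiadis and Chapoton~\cite{AC} and, for arbors, by Chapoton~\cite{Cha}.

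Zhong~\cite[Theorems 1.1 and 1.3]{Z1} evaluated these enumerators for truncated two-row grids and for combs, and showed that the grid enumerators are real-rooted. The enumerator of every preorder is $\gamma$-positive, by Zhong~\cite[Theorem 1]{Z2} and Thawinrak~\cite[Theorem 6]{Th}. The real-rootedness conjecture~\cite[Conjecture 5.3]{AC} is false. Counterexamples are due to Patel (see~\cite[Example 4]{Z2}) and Thawinrak~\cite[Section 5]{Th}.

Thawinrak~\cite[Conjecture 1.2]{Th} conjectured that the coefficients of $H_\rho$ nevertheless satisfy Newton's inequalities, for every integral polymatroid. For matroids this is the strongest of Mason's conjectures~\cite{Mason}, proved by Anari, Liu, Oveis Gharan, and Vinzant~\cite{ALOV} and by Br\"and\'en and Huh~\cite{BH}. Its equality cases were found by Murai, Nagaoka, and Yazawa~\cite{MNY}. Thawinrak~\cite[Section 3 and Theorem 1]{Th} proved the first of the conjectured inequalities in general, and all of them for Minkowski sums of coordinate simplices, a class which contains the preorder polytopes. In that class the coefficients count matchable pairs in a bipartite graph, so the bimatroid inequality of R\"ohrle and Ulirsch~\cite[Theorem A]{RU} also applies. The polymatroid inequalities of Chan and Pak~\cite{CP} concern a different grading, by coordinate sum.

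We prove the conjecture in full. It has a continuous counterpart which suggests the method. If $\rho$ is replaced by $t\rho$ and $t\to\infty$, then $c_k/\bigl(t^k\binom nk\bigr)$ tends to the mixed volume of $k$ copies of the polymatroid and $n-k$ copies of the unit cube. The conjecture then becomes a case of the Alexandrov--Fenchel inequalities. In convex geometry the sharp dependence on the dimension comes from homogeneity, which lattice-point counts lack. We instead imitate the Borell--Brascamp--Lieb principle that integrating a $1/m$-concave function over one variable gives a $1/(m+1)$-concave function; see~\cite[Section 10]{Gardner}. Theorem~\ref{thm:brunn} is the resulting inequality for iterated sums over a polymatroid.

\begin{theorem}\label{thm:mason}
For every integral polymatroid on $[n]$ and $1\le k\le n-1$,
\begin{equation}\label{eq:mason}
 c_k^2\ge\Bigl(1+\frac1k\Bigr)\Bigl(1+\frac1{n-k}\Bigr)c_{k-1}c_{k+1}.
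\end{equation}
If $c_k>0$, equality holds if and only if there is an integer $r\ge1$ such that $\rho(T)=r|T|$ whenever $|T|\le k+1$.
\end{theorem}

The inequality follows from a weighted multivariate statement. For each $i\in[n]$, choose real weights
\begin{equation}\label{eq:weights}
 \omega_i(1)\ge\omega_i(2)\ge\omega_i(3)\ge\cdots>0.
\end{equation}
They need not be log-concave. Define
\begin{equation}\label{eq:Fdef}
 N_S=\sum_{\substack{x\in\cP_\rho\\ \supp(x)=S}}\ \prod_{i\in S}\omega_i(x_i),
 \qquad
 F(w,y)=\sum_{S\subseteq[n]}N_S\,w^{|S|}\prod_{i\notin S}y_i.
\end{equation}

\begin{theorem}\label{thm:lorentzian}
For every integral polymatroid and all weights satisfying~\eqref{eq:weights}, the polynomial $F(w,y_1,\ldots,y_n)$ is Lorentzian.
\end{theorem}

For a matroid, $F$ enumerates the spanning sets of the dual, and Theorem~\ref{thm:lorentzian} is a case of a theorem of Eur and Huh~\cite{EH}. The proofs of Mason's conjecture in~\cite{ALOV,BH} attach the variables to the support rather than to its complement. For polymatroids that polynomial need not be Lorentzian, as we show in Section~\ref{sec:lorentzian}.

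Our last result concerns arbors, the setting in which the support enumerators of preorders first arose. Regard a rooted tree as a poset whose maximum is the root. These posets are the arbors with singleton blocks.

\begin{theorem}\label{thm:trees}
The zeros of the support enumerators of rooted trees form a dense subset of $\CC$. In particular, the support enumerator of an arbor need not be real-rooted.
\end{theorem}

Section~\ref{sec:excess} computes the second differences of the indicator function of a polymatroid, and Section~\ref{sec:brunn} proves the discrete Brunn inequality. Theorem~\ref{thm:lorentzian} and its consequences for volumes and correlations are derived in Section~\ref{sec:lorentzian}. We prove Theorem~\ref{thm:mason} in Section~\ref{sec:equality} and Theorem~\ref{thm:trees} in Section~\ref{sec:trees}.

\section{Maximum excess and weighted differences}\label{sec:excess}

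Let $e_1,\ldots,e_n$ be the coordinate vectors. We allow points with negative coordinates. For $x\in\ZZ^n$, call $x(T)-\rho(T)$ the \emph{excess} of $T$ at $x$. It is a supermodular function of $T$. Put
\begin{equation}\label{eq:delta}
 \delta(x)=\max_{T\subseteq[n]}\bigl(x(T)-\rho(T)\bigr)\ge0,
 \qquad
 \chi(x)=\begin{cases}1,&\delta(x)=0,\\0,&\delta(x)>0.\end{cases}
\end{equation}
On $\NN^n$, the function $\chi$ is the indicator of $\cP_\rho$. For a poset, $\delta$ restricts to the maximum ideal excess of~\cite[Section 2]{Z1}.

\begin{lemma}\label{lem:excess}
There is a unique smallest set $T(x)$ of excess $\delta(x)$ at $x$. It is nonempty when $\delta(x)>0$, and it contains no $i$ with $x_i\le0$. Moreover,
\[
 \delta(x-e_i)=\begin{cases}\delta(x)-1,&i\in T(x),\\ \delta(x),&i\notin T(x).\end{cases}
\]
\end{lemma}

\begin{proof}
By supermodularity, the sets of maximum excess are closed under intersection. The empty set has excess zero. If $x_i\le0$, deleting $i$ from a set does not decrease its excess, since $\rho$ is nondecreasing. Finally, excesses are integers, so the maximum drops by one exactly when $i$ lies in every maximizing set.
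\end{proof}

Extend the weights by $\omega_i(k)=\omega_i(1)$ for $k\le0$. For a function $h$ on $\ZZ^n$ and a vector $y\in\RR^n$, set
\begin{equation}\label{eq:differences}
 \nabla_ih(x)=h(x-e_i)-h(x),\qquad
 D_ih(x)=\frac{\nabla_ih(x)}{\omega_i(x_i)},\qquad
 D_y=\sum_{i=1}^ny_iD_i.
\end{equation}
The operators $D_i$ commute. We call a real quadratic form \emph{hyperbolic} if it has at most one positive eigenvalue, or equivalently if it is nonpositive on some linear hyperplane.

\begin{lemma}\label{lem:local}
Consider the quadratic form $R_x(y)=D_y^2\chi(x)$.
\begin{enumerate}
\item[(a)] If $\delta(x)\le1$, then $R_x\le0$. If $\delta(x)\ge3$, then $R_x=0$.
\item[(b)] If $\delta(x)=2$, then $R_x$ is hyperbolic, and $R_{x+e_i}\in\{0,R_x\}$ for every $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u_i=y_i/\omega_i(x_i)$ and $T=T(x)$. We have
\[
 D_i^2\chi(x)=\frac1{\omega_i(x_i)}
 \left(\frac{\nabla_i\chi(x-e_i)}{\omega_i(x_i-1)}-\frac{\nabla_i\chi(x)}{\omega_i(x_i)}\right)
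 \le\frac{\nabla_i^2\chi(x)}{\omega_i(x_i)^2},
\]
because $\nabla_i\chi\ge0$ and $\omega_i(x_i-1)\ge\omega_i(x_i)$. Hence
\begin{equation}\label{eq:unweighted}
 R_x(y)\le\sum_{i,j}u_iu_j\nabla_i\nabla_j\chi(x).
\end{equation}
If $\delta(x)=0$ or $\delta(x)\ge3$, then $\chi$ is constant on the points $x$, $x-e_i$, $x-e_i-e_j$, so $R_x=0$. Suppose that $\delta(x)=1$. Then $\chi(x-e_i)=1$ exactly when $i\in T$, and $\chi(x-e_i-e_j)=1$ exactly when $i\in T$ or $j\in T$. The right side of~\eqref{eq:unweighted} is therefore $-u(T)^2$. This proves (a).

Now let $\delta(x)=2$. Then $\nabla_i\nabla_j\chi(x)=\chi(x-e_i-e_j)$, which vanishes unless $i,j\in T$. For $i,j\in T$, possibly equal, write $i\sim j$ if $\chi(x-e_i-e_j)=0$. Every set of excess two contains $T$. Thus $i\sim j$ exactly when some set of positive excess at $x$ avoids both $i$ and $j$.

This symmetric relation is transitive. Indeed, let $U$ and $V$ have positive excess, with $U$ avoiding $i,j$ and $V$ avoiding $j,l$. The union $U\cup V$ avoids $j\in T$, so its excess is at most one. By supermodularity, $U\cap V$ has positive excess, and it avoids $i,l$. Consequently $\sim$ is an equivalence relation on a subset of $T$, and the right side of~\eqref{eq:unweighted} equals
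\[
 u(T)^2-\sum_Cu(C)^2,
\]
where $C$ runs over the classes. So $R_x$ is nonpositive on the hyperplane $u(T)=0$.

If $U$ has positive excess, then so does $U\cap T$, again by supermodularity. The relation $\sim$, and hence the form $R_x$, is therefore determined by $T$ and the restriction of $x$ to $T$. If $\delta(x+e_i)=3$, then $R_{x+e_i}=0$. If $\delta(x+e_i)=2$, then $i\notin T$, and the subsets of $T$ have the same excess at $x+e_i$ as at $x$. In this case $T(x+e_i)=T$ and $R_{x+e_i}=R_x$.
\end{proof}

\section{A discrete Brunn inequality}\label{sec:brunn}

For $S\subseteq[n]$ and $x\in\ZZ^n$, define
\begin{equation}\label{eq:fS}
 f_S(x)=\sum_p\chi(p)\prod_{i\in S}\omega_i(p_i),
\end{equation}
where $p\in\ZZ^n$ satisfies $p_i>x_i$ for $i\in S$ and $p_i=x_i$ for $i\notin S$. Only finitely many terms are nonzero. We abbreviate $S\cup\{i\}$ and $S\setminus\{i\}$ to $S+i$ and $S-i$. Since $\chi$ is nonincreasing in each coordinate, the definition gives
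\begin{equation}\label{eq:f-basic}
 f_\varnothing=\chi,\qquad
 D_if_S=f_{S-i}\quad(i\in S),\qquad
 D_jf_S\ge0\quad(j\in[n]),
\end{equation}
and
\begin{equation}\label{eq:f-support}
 f_S(x)>0\quad\Longleftrightarrow\quad\delta(x+\one_S)=0.
\end{equation}

Fix $\varepsilon\ge0$ and put $m=|S|+\varepsilon$. Introduce a linear and a quadratic form in $(w,y)\in\RR\times\RR^n$:
\begin{align}
 L_{S,x}&=m\,w f_S(x)+D_yf_S(x),\label{eq:L}\\
 Q_{S,x}&=m(m-1)\,w^2f_S(x)+2(m-1)\,wD_yf_S(x)+D_y^2f_S(x).\label{eq:Q}
\end{align}
Positive values of $\varepsilon$ are used only in the proof of the next theorem.

\begin{theorem}\label{thm:brunn}
Let $\varepsilon=0$. The form $Q_{S,x}$ is hyperbolic for all $S$ and $x$. If $S\ne\varnothing$ and $f_S(x)>0$, then $Q_{S,x}\le0$ on $\ker L_{S,x}$. Equivalently,
\begin{equation}\label{eq:brunn}
 f_S(x)\,D_y^2f_S(x)\le\Bigl(1-\frac1{|S|}\Bigr)\bigl(D_yf_S(x)\bigr)^2
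 \qquad(y\in\RR^n).
\end{equation}
\end{theorem}

With derivatives in place of differences, \eqref{eq:brunn} would say that $f_S^{1/|S|}$ is concave. This is the exponent in Brunn's theorem on $|S|$-dimensional sections of a convex body.

We use the same letter for a quadratic form and its symmetric bilinear form, and write $e_0$ for the coordinate vector of $w$. Recall that if $Q\le0$ on a subspace $V$, then every $v\in V$ with $Q(v)=0$ is orthogonal to $V$.

\begin{lemma}\label{lem:linear}
Let $Q$ be hyperbolic. If $Q(v)\ge0$ and the linear form $Q(v,\cdot)$ is nonzero, then $Q\le0$ on the kernel of $Q(v,\cdot)$.
\end{lemma}

\begin{proof}
Suppose that $Q(u)>0$ and $Q(v,u)=0$. Then $Q\le0$ on $u^\perp$, which contains $v$. Hence $Q(v)=0$ and $v$ is orthogonal to $u^\perp$. It is also orthogonal to $u$, so $Q(v,\cdot)=0$, a contradiction.
\end{proof}

The proof below adds hyperbolic forms which are nonpositive on a common hyperplane. This device is used in~\cite[Section 3]{ALOV}. The additional ingredient is identity~\eqref{eq:recursion}, in which the term created by the change of dimension vanishes on the same hyperplane.

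\begin{proof}[Proof of Theorem~\ref{thm:brunn}]
We first record three identities, valid for every $\varepsilon\ge0$. Let $i\notin S$ and $m=|S|+\varepsilon$. Every function $h$ satisfies $h(x-e_i)=h(x)+\omega_i(x_i)D_ih(x)$. Apply this to $f_{S+i}$, $D_yf_{S+i}$, and $D_y^2f_{S+i}$. Since $D_if_{S+i}=f_S$, we obtain
\[
 Q_{S+i,\,x-e_i}-Q_{S+i,\,x}
 =\omega_i(x_i)\bigl((m+1)m\,w^2f_S(x)+2m\,wD_yf_S(x)+D_y^2f_S(x)\bigr).
\]
In terms of~\eqref{eq:L} and~\eqref{eq:Q}, this reads
\begin{equation}\label{eq:recursion}
 Q_{S+i,\,x-e_i}=Q_{S+i,\,x}+\omega_i(x_i)\bigl(Q_{S,x}+2wL_{S,x}\bigr).
\end{equation}
Differentiating~\eqref{eq:Q} with respect to $y_i$ and $w$ gives
\begin{align}
 Q_{S+i,\,x}(e_i,\cdot)&=L_{S,x}, & Q_{S+i,\,x}(e_i)&=D_if_S(x)\ge0,\label{eq:row-i}\\
 Q_{S+i,\,x}(e_0,\cdot)&=m\,L_{S+i,\,x}, & Q_{S+i,\,x}(e_0)&=(m+1)m\,f_{S+i}(x)\ge0.\label{eq:row-w}
\end{align}

Now fix $\varepsilon>0$. If $\delta(x+\one_S)\le1$, then $L_{S,x}\ne0$. Indeed, by~\eqref{eq:f-support} and Lemma~\ref{lem:excess}, the coefficient of $w$ is positive when this excess is zero, and the coefficient of $y_j$ is positive for $j\in T(x+\one_S)$ when it is one. If $\delta(x+\one_S)\ge2$, then $L_{S,x}=0$ and $Q_{S,x}=D_y^2f_S(x)$. If $\delta(x+\one_S)\ge3$, then also $Q_{S,x}=0$.

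We claim that the following hold for all $S$ and $x$.
\begin{enumerate}
\item[(i)] If $\delta(x+\one_S)\le1$, then $Q_{S,x}\le0$ on $\ker L_{S,x}$.
\item[(ii)] If $\delta(x+\one_S)\ge2$, then $Q_{S,x}$ is a nonnegative multiple of $R_{x+\one_S}$.
\end{enumerate}
By Lemma~\ref{lem:local}, the claim implies in either case that $Q_{S,x}$ is hyperbolic.

We use induction on $|S|$. For $S=\varnothing$, statement (ii) holds by definition. If $\delta(x)=0$, then $L_{\varnothing,x}=\varepsilon w$. If $\delta(x)=1$, then $\chi(x)=0$ and $L_{\varnothing,x}=D_y\chi(x)$. In both cases $Q_{\varnothing,x}=R_x$ on $\ker L_{\varnothing,x}$, so (i) follows from Lemma~\ref{lem:local}(a).

Assume the claim for $S$, and let $i\notin S$. We prove it for $S+i$ by downward induction on the $i$th coordinate, the other coordinates being fixed. When that coordinate is large, the excess is at least three and the form vanishes. Suppose that the claim holds for $(S+i,x)$, and consider $(S+i,x-e_i)$. Put
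\[
 p=x+\one_S=(x-e_i)+\one_{S+i}.
\]
There is nothing to prove if $\delta(p)\ge3$.

Suppose that $\delta(p)=2$. Then $L_{S,x}=0$, the form $Q_{S,x}$ is a nonnegative multiple of $R_p$, and $Q_{S+i,\,x}$ is a nonnegative multiple of $R_{p+e_i}$. By Lemma~\ref{lem:local}(b) and~\eqref{eq:recursion}, statement (ii) holds for $(S+i,x-e_i)$.

Suppose that $\delta(p)\le1$. Then $V=\ker L_{S,x}$ is a hyperplane on which $Q_{S,x}\le0$. The form $Q_{S+i,\,x}$ is hyperbolic, so~\eqref{eq:row-i} and Lemma~\ref{lem:linear} show that it is also nonpositive on $V$. The last term of~\eqref{eq:recursion} vanishes on $V$. Hence $Q_{S+i,\,x-e_i}$ is nonpositive on $V$, and is therefore hyperbolic. Since $m>0$ and $L_{S+i,\,x-e_i}\ne0$, we may apply Lemma~\ref{lem:linear} once more, using~\eqref{eq:row-w} at $x-e_i$. This gives (i) and completes the induction.

Hyperbolicity is a closed condition, so it persists as $\varepsilon\to0$. If $f_S(x)>0$ and $m>0$, then $\ker L_{S,x}$ is given by $w=-D_yf_S(x)/(mf_S(x))$, and on this hyperplane
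\[
 Q_{S,x}=D_y^2f_S(x)-\Bigl(1-\frac1m\Bigr)\frac{(D_yf_S(x))^2}{f_S(x)}.
\]
For $S\ne\varnothing$, letting $\varepsilon\to0$ in (i) proves the remaining assertions.
\end{proof}

From now on $\varepsilon=0$.

\section{The Lorentzian property and its consequences}\label{sec:lorentzian}

A set $J$ of integer vectors is \emph{M-convex} if, whenever $\alpha,\beta\in J$ and $\alpha_i>\beta_i$, there is an index $j$ with $\alpha_j<\beta_j$ and $\alpha-e_i+e_j\in J$. A homogeneous polynomial of degree $n$ with nonnegative coefficients is \emph{Lorentzian} exactly when its set of exponents is M-convex and all its partial derivatives of order $n-2$ are hyperbolic~\cite[Theorem 2.25]{BH}.

We need three properties of this class. It is closed under linear substitutions with nonnegative coefficients and under derivatives in nonnegative directions~\cite[Theorem 2.10 and Corollary 2.11]{BH}. A nonzero Lorentzian polynomial is log-concave on the positive orthant~\cite[Theorem 2.30]{BH}, so by homogeneity its $n$th root is concave there. Finally, if $\sum_kc_kw^ky^{n-k}$ is Lorentzian, then $c_k/\binom nk$ is log-concave in $k$~\cite[Example 2.26]{BH}.

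\begin{proof}[Proof of Theorem~\ref{thm:lorentzian}]
We have $N_S>0$ exactly when $|T|\le\rho(T)$ for all $T\subseteq S$. These sets $S$ are the independent sets of a matroid~\cite{Edmonds}. Let $\alpha$ and $\beta$ be the exponents in~\eqref{eq:Fdef} of two independent sets $S$ and $S'$, with index $0$ for $w$. If $\alpha_0>\beta_0$, remove an element of $S\setminus S'$ from $S$. If $\alpha_i>\beta_i$ with $i\ge1$, then $i\in S'\setminus S$. When $S\subset S'$, pass to $S+i$, which corresponds to $j=0$. Otherwise $S+i-j$ is independent for some $j\in S\setminus S'$, since a circuit in $S+i$ cannot lie in $S'$. Thus the set of exponents is M-convex.

By definition, $N_S=f_S(0)$. Lemma~\ref{lem:excess} gives
\begin{equation}\label{eq:flat}
 D_jf_S(x)=0\qquad(j\notin S,\ x_j\le0).
\end{equation}
Hence $Q_{S,0}$ does not involve $y_j$ for $j\notin S$, and $D_i^2f_S(0)=D_if_{S-i}(0)=0$ for $i\in S$. With $m=|S|$, it follows that
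\begin{equation}\label{eq:sink}
 Q_{S,0}=m(m-1)N_Sw^2+2(m-1)w\sum_{i\in S}N_{S-i}\,y_i
 +\sum_{\substack{i,j\in S\\ i\ne j}}N_{S-i-j}\,y_iy_j.
\end{equation}
The polynomial $F$ has degree at most one in each $y_i$. Its nonzero partial derivatives of order $n-2$ are therefore among
\begin{equation}\label{eq:derivative}
 \partial_w^{\,m-2}\Bigl(\prod_{j\notin S}\partial_{y_j}\Bigr)F=\frac{(m-2)!}{2}\,Q_{S,0}
 \qquad(m=|S|\ge2).
\end{equation}
They are hyperbolic by Theorem~\ref{thm:brunn}.
\end{proof}

Two examples show the role of the hypotheses. First, let $n=5$ and $\rho(T)=\min\{2,|T|+|T\cap\{1\}|\}$, with unit weights. The third $w$-derivative of $\sum_SN_Sw^{5-|S|}\prod_{i\in S}y_i$ is proportional to
\[
 20w^2+8w(2y_1+y_2+y_3+y_4+y_5)+\sum_{i\ne j}y_iy_j.
\]
The vectors $e_0$ and $(-2/5,-1,1,1,1,1)$ are orthogonal for this form, which takes the values $20$ and $4/5$ on them. So the variables $y_i$ cannot be moved to the support.

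Second, let $X_1,X_2,X_3$ be disjoint sets of size three, and let $X_4$ be a four-element subset of their union meeting each of them. Put $\rho(T)=|\bigcup_{i\in T}X_i|$ and $\omega_i(k)=t^k$. The weighted coefficients $c_1,c_2,c_3$ have degrees $4,6,9$ in $t$. For large $t$ we get $c_2^2<c_1c_3$. Thus even log-concavity fails for increasing weights.

The polynomial $F$ is also a volume polynomial of a set which is usually not convex. For $x\in\RR_{\ge0}^n$, write $[0,x]=\prod_i[0,x_i]$, and let
\[
 K_\rho=\bigcup_{x\in\cP_\rho}[0,x].
\]

\begin{corollary}\label{cor:volume}
For axis-parallel boxes $B_1,\ldots,B_s\subset\RR^n$, the function
\[
 \vol(wK_\rho+t_1B_1+\cdots+t_sB_s)\qquad(w,t_1,\ldots,t_s\ge0)
\]
is a Lorentzian polynomial. In particular, its $n$th root is concave.
\end{corollary}

\begin{proof}
Let $w$ and all $y_i$ be positive. Divide the $i$th positive half-axis into an interval of length $y_i$, numbered $0$, followed by intervals of length $w$, numbered $1,2,\ldots$. The set $wK_\rho+[0,y]$ is the union of the product cells numbered by $\cP_\rho$. Its volume is $F(w,y)$ with unit weights, and by monotonicity this remains true for $w,y_i\ge0$. Now substitute the side lengths of $t_1B_1+\cdots+t_sB_s$ for the $y_i$.
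\end{proof}

\begin{corollary}\label{cor:probability}
Choose $x\in\cP_\rho$ with probability proportional to $\prod_{i\in\supp(x)}\omega_i(x_i)$, and let $\mu$ be the mean of $|\supp(x)|$. Then the variance of $|\supp(x)|$ is at most $\mu(1-\mu/n)$. For $i\ne j$,
\[
 \Pr(x_i=x_j=0)\le2\Bigl(1-\frac1n\Bigr)\Pr(x_i=0)\Pr(x_j=0).
\]
\end{corollary}

\begin{proof}
Concavity of $F^{1/n}$ gives $F\,\partial_v^2F\le(1-1/n)(\partial_vF)^2$ at the all-ones point, for every direction $v$. Taking $v=e_0$ gives the variance bound. Taking $v=e_i/\partial_{y_i}F+e_j/\partial_{y_j}F$ gives the second inequality, as in~\cite[Proposition 2.19]{BH}.
\end{proof}

\section{Mason's inequalities and their equality cases}\label{sec:equality}

In this section all weights equal one. The \emph{radical} of a quadratic form $Q$ is the set of vectors $v$ with $Q(v,\cdot)=0$. As in~\cite{MNY,CP}, we first pass from equality to a common radical vector of the quadratic derivatives. We then follow this vector through the recursion~\eqref{eq:recursion}.

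\begin{proof}[Proof of Theorem~\ref{thm:mason}]
The polynomial $F(w,y,\ldots,y)=\sum_jc_jw^jy^{n-j}$ is Lorentzian. Hence $b_j=c_j/\binom nj$ is log-concave, which is~\eqref{eq:mason}. If $\rho(T)=r|T|$ for $|T|\le k+1$, then $b_j=r^j$ for $j\le k+1$, and equality holds.

Conversely, suppose that $b_k^2=b_{k-1}b_{k+1}>0$. Put
\[
 r=b_{k+1}/b_k,\qquad \one=e_1+\cdots+e_n,\qquad v=\one-e_0/r.
\]

\emph{Reduction to sets of size $k+1$.} Let $\partial=\sum_i\partial_{y_i}$. For $|S|\ge k+1$, define the hyperbolic form
\[
 q_S=\partial_w^{\,k-1}\,\partial^{\,|S|-k-1}\Bigl(\prod_{j\notin S}\partial_{y_j}\Bigr)F.
\]
It involves only the numbers $N_U$ with $U\subseteq S$ and $|U|\ge k-1$, and $q_S(\one)$ is a positive multiple of the sum of those with $|U|=k-1$. Subsets of supports are supports. Thus either $q_S=0$ or $q_S(\one)>0$. In both cases, Lemma~\ref{lem:linear} gives the following statement:
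\begin{equation}\label{eq:radical-test}
 \text{if $q_S(\one,v)=0$, then $q_S(v)\le0$, with equality only if $v$ is in the radical.}
\end{equation}
We have
\[
 q_{[n]}(we_0+y\one)=\frac{n!}2\bigl(b_{k+1}w^2+2b_kwy+b_{k-1}y^2\bigr)
 =\frac{n!}2\,b_{k-1}(rw+y)^2.
\]
By~\eqref{eq:radical-test}, $v$ lies in the radical of $q_{[n]}$. For $|S|>k+1$, the definition gives
\[
 q_S=\sum_{i\in S}q_{S-i},\qquad q_S(e_i,\cdot)=q_{S-i}(\one,\cdot)\quad(i\in S).
\]
If $v$ lies in the radical of $q_S$, then the numbers $q_{S-i}(v)$ are nonpositive by~\eqref{eq:radical-test}, and their sum is zero. So $v$ lies in the radical of every $q_{S-i}$. By induction and~\eqref{eq:derivative}, it lies in the radical of $Q_{S,0}$ whenever $|S|=k+1$. Pairing it with $e_0$ in~\eqref{eq:sink} yields
\begin{equation}\label{eq:balance}
 (k+1)N_S=r\sum_{i\in S}N_{S-i}\qquad(|S|=k+1).
\end{equation}
Some $N_S$ with $|S|=k+1$ is positive. By~\eqref{eq:balance}, positivity passes to every set obtained from $S$ by exchanging one element. Hence all these numbers are positive.

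\emph{Reduction to one summation.} Fix $S$ with $|S|=k+1$. For nonempty $U\subseteq S$, put $x_U=\one_{S\setminus U}$. Then $f_U(x_U)>0$ by~\eqref{eq:f-support}. We show by downward induction on $|U|$ that
\begin{equation}\label{eq:descent}
 L_{U,x_U}(v)=0,\qquad Q_{U,x_U}(v,\cdot)=0.
\end{equation}
For $U=S$ this has just been proved, the first equation being~\eqref{eq:balance}.

Suppose that~\eqref{eq:descent} holds for $U$, where $|U|\ge2$. Let $i\in U$, and put $x=x_{U-i}=x_U+e_i$ and $V=\ker L_{U-i,\,x}$. This is a hyperplane not containing $e_0$. By~\eqref{eq:recursion},
\[
 Q_{U,x_U}=Q_{U,x}+Q_{U-i,\,x}\qquad\text{on }V.
\]
Both summands are nonpositive on $V$, by Theorem~\ref{thm:brunn}, identity~\eqref{eq:row-i}, and Lemma~\ref{lem:linear}. If the radical vector $v$ were outside $V$, then $Q_{U,x_U}$ would be nonpositive everywhere. But $Q_{U,x_U}(e_0)>0$, so $v\in V$. It follows that $Q_{U-i,\,x}(v)=0$, and hence $v$ is orthogonal to $V$ for $Q_{U-i,\,x}$. Also
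\[
 Q_{U-i,\,x}(e_0,v)=(|U|-2)L_{U-i,\,x}(v)=0.
\]
This proves~\eqref{eq:descent} for $U-i$.

\emph{The ranks.} Fix $j\in S$, and write $\varphi=f_{\{j\}}$ and $x=\one_{S-j}$. Whenever $\delta(p)=0$,
\[
 \varphi(p)=\min_{T\ni j}\bigl(\rho(T)-p(T)\bigr).
\]
By submodularity there is a smallest minimizing set $M(p)$. The difference $D_l\varphi(p)$ equals one for $l\in M(p)$ and zero otherwise. By~\eqref{eq:flat}, the set $M(p)$ contains no $l\ne j$ with $p_l\le0$. For $U=\{j\}$, the equations~\eqref{eq:descent} now say that
\begin{equation}\label{eq:one-sum}
 \varphi(x)=r\,|M(x)|,\qquad |M(x-e_i)|=|M(x)|\quad(i\in[n]).
\end{equation}
Suppose that $M(x)$ contains some $i\ne j$. Then $x_i=1$, and $M(x)$ remains a minimizing set at $x-e_i$. Therefore $M(x-e_i)\subseteq M(x)-i$, contrary to~\eqref{eq:one-sum}. So $M(x)=\{j\}$ and $\rho(\{j\})=\varphi(x)=r$. In particular, $r$ is a positive integer.

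Since $\rho(\{i\})=r$ for every $i\in S$, we have $N_S\le rN_{S-i}$. By~\eqref{eq:balance}, all these inequalities are equalities. Thus a point of $\cP_\rho$ with support $S$ remains in $\cP_\rho$ when any one of its positive coordinates is replaced by $r$. Starting from $\one_S$, we obtain $r\one_S\in\cP_\rho$. Hence $\rho(T)\ge r|T|$ for $T\subseteq S$, and submodularity gives the reverse inequality. As $S$ was any set of size $k+1$, the theorem follows.
\end{proof}

For $r=1$, the equality condition says that every $(k+1)$-subset is independent. This is the criterion of~\cite{MNY} for matroids.

\section{Zeros for rooted trees}\label{sec:trees}

In a rooted tree, the defining inequalities reduce to one for each subtree. Call the size of the subtree at a vertex, minus its coordinate sum, the \emph{slack} of that vertex. The lattice points are the nonnegative integer vectors with all slacks nonnegative. If the children of a vertex have total slack $\sigma$, its coordinate is any $\xi\in\{0,\ldots,\sigma+1\}$, and its slack is $\sigma+1-\xi$. Summation over $\xi$, with weight $z$ for $\xi>0$, acts on functions of the slack by
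\begin{equation}\label{eq:transfer}
 (\mathcal Tg)(\sigma)=g(\sigma+1)+z\sum_{j=0}^\sigma g(j).
\end{equation}
This is the transpose of the chain operator in~\cite[Section 2]{Z1}. It preserves polynomials and acts on their leading terms as $z\int_0^\sigma$.

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Fix positive integers $a,b$ and $l<k$. Take a chain $v_1<\cdots<v_k$. Attach $aN$ leaves below $v_1$ and $bN$ two-element chains below $v_{k-l+1}$. Let $H_N(z)$ be the support enumerator of this tree.

Suppose that the attached leaves have total slack $s$ and the attached chains have total slack $t$. The coordinates at $v_1,\ldots,v_k$ then contribute
\[
 E(s,t)=(\mathcal T^{k-l}g_t)(s),\qquad g_t(\sigma)=(\mathcal T^l1)(\sigma+t).
\]
This is a polynomial in $s,t$ of degree $k$, with leading form
\begin{equation}\label{eq:leading}
 z^k\sum_{j=0}^l\frac{s^{k-j}t^j}{(k-j)!\,j!}.
\end{equation}
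The slack generating functions of a leaf and a two-element chain are
\[
 A(X)=X+z,\qquad B(Y)=Y^2+2zY+z+z^2.
\]
Hence
\[
 H_N(z)=E(X\partial_X,Y\partial_Y)\bigl(A(X)^{aN}B(Y)^{bN}\bigr)\Big|_{X=Y=1}.
\]
Work in the open set $\Omega=\{z:z(1+z)(1+3z+z^2)\ne0\}$. After division by $A(1)^{aN}B(1)^{bN}$, the last expression is a polynomial in $N$ of degree at most $k$, with coefficients holomorphic on $\Omega$. Its coefficient of $N^k$ is the value of~\eqref{eq:leading} at
\[
 s=\frac{aA'(1)}{A(1)}=\frac a{1+z},\qquad
 t=\frac{bB'(1)}{B(1)}=\frac{2b(1+z)}{1+3z+z^2}.
\]
Put $\Phi_{k,l}(\zeta)=\sum_{j=0}^l\binom kj\zeta^j$ and $\psi(z)=(1+z)^2/(1+3z+z^2)$. Then, locally uniformly on $\Omega$,
\begin{equation}\label{eq:limit}
 \lim_{N\to\infty}\frac{H_N(z)}{N^kA(1)^{aN}B(1)^{bN}}
 =\frac1{k!}\Bigl(\frac{az}{1+z}\Bigr)^k\,\Phi_{k,l}\Bigl(\frac{2b}a\,\psi(z)\Bigr).
\end{equation}

Let $\mathcal Z$ be the set of all positive rational multiples of zeros of the polynomials $\Phi_{k,l}$. By~\eqref{eq:limit} and Hurwitz's theorem, every $z\in\Omega$ with $\psi(z)\in\mathcal Z$ is a limit of zeros of tree enumerators. The map $\psi$ is open, so it suffices to show that $\mathcal Z$ is dense in $\CC$.

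As $k\to\infty$, the polynomial $\Phi_{k,l}(l\zeta/k)$ tends to $\sum_{j=0}^l(l\zeta)^j/j!$. Szeg\H o~\cite{Szego} proved that, as $l\to\infty$, the zeros of these partial sums accumulate at every point of the curve
\[
 |\zeta e^{1-\zeta}|=1,\qquad|\zeta|\le1.
\]
This curve meets every open ray from the origin. The closure of $\mathcal Z$ contains it and is invariant under positive scaling. Hence that closure is $\CC$.
\end{proof}

For example, $\Phi_{3,2}(\zeta)=1+3\zeta+3\zeta^2$ has nonreal zeros. Take a three-element chain, and attach $N$ leaves below its minimum and $N$ two-element chains below its middle element. By~\eqref{eq:limit}, the support enumerator of this arbor has nonreal zeros for all large $N$.

\end{document}
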